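\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Existence and density of $2k$-Einstein structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, on a closed manifold of dimension $n\geq5$ whose Euler characteristic and rational Pontryagin classes vanish, every Riemannian metric is a uniform limit of smooth metrics which are $2k$-Einstein for all $k\geq2$. The moduli spaces of $2k$-Einstein structures on such a manifold are infinite dimensional. This applies to all odd dimensional space forms and homotopy spheres, all parallelizable manifolds and all simply connected $5$-manifolds.
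\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $X$ is a closed connected manifold of dimension $n\geq4$, possibly non-orientable, and all metrics are smooth and Riemannian. We regard the curvature tensor $R_g$ of a metric $g$ as a double form, that is, as a $2$-form with values in $2$-forms, and we multiply double forms by taking the exterior product in both factors \cite{L1}. If $\Omega=(\Omega_{ij})$ is the matrix of curvature forms in a local orthonormal coframe $(e^i)$ then, up to a nonzero constant,
\begin{equation}\label{pf}
R_g^k=\sum_{|I|=2k}{\rm Pf}(\Omega_I)\otimes e^I,
\end{equation}
where $\Omega_I$ runs over the principal submatrices of order $2k$. Contracting $2k-1$ times we obtain the $2k$-Ricci tensor ${\mathcal R}^{(2k)}_g=c_g^{2k-1}R^k_g$. For $2k<n$, the metric is called \emph{$2k$-Einstein} if
\begin{equation}\label{eins}
{\mathcal R}^{(2k)}_g=\lambda g
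\end{equation}
for a constant $\lambda$. These are the critical points, at fixed volume, of the integral of the $2k$-th Gauss-Bonnet curvature, and $k=1$ is the Einstein condition \cite{L2}. When $n=2k+1$, equation (\ref{eins}) says that the $2k$-sectional curvature of Thorpe \cite{T} is constant; see \cite{L3}.

Two questions are basic here: which manifolds carry $2k$-Einstein metrics, and how many do they carry? The second was taken up by de Lima and Santos \cite{LS}. They introduced the space $\mathfrak M^{(2k)}_{[g]}$ of infinitesimal deformations, made of the trace free and divergence free solutions of $\dot{\mathcal R}^{(2k)}_gh=\lambda h$. They proved that it has finite dimension at non-flat space forms, and that spherical space forms are isolated in the moduli space. Ca\'ula, de Lima and Santos \cite{CLS} extended the finiteness to $2k$-Einstein metrics of nonzero constant $(2k-2)$-sectional curvature, and the rigidity to hyperbolic manifolds. Both papers point out that finiteness fails for the product of a flat torus with a manifold of dimension less than $2k$, and Kastor \cite{K} infers from similar products that the solutions of $R_g^k=0$ will be hard to classify. As for the first question, the compact examples in this literature rely on symmetry, on products or on special algebraic forms of the curvature, and we know of no existence theorem under purely topological hypotheses. We prove one here, in the strong form of an $h$-principle.

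\begin{theorem}\label{main}
Assume that $n\geq5$, that $\chi(X)=0$ and that the rational Pontryagin classes of $X$ vanish. Then every metric on $X$ is a $C^0$ limit of smooth metrics $g'$ with $R_{g'}^2=0$. These metrics are $2k$-Einstein, with $\lambda=0$, for all $k$ with $4\leq2k<n$.
\end{theorem}

The hypotheses hold for parallelizable manifolds. In odd dimensions they hold for space forms, for stably parallelizable manifolds and for rational homology spheres, and in dimension five they hold whenever $b_4(X)=0$. Thus every odd dimensional sphere, standard or exotic, and every simply connected $5$-manifold is $4$-Einstein. Taking boundaries of regular neighborhoods of $2$-complexes in $\R^{n+1}$, we also see that any finitely presented group occurs as a fundamental group in each odd dimension $n\geq5$. Nothing similar is true for $k=1$, since a closed Ricci-flat manifold has a virtually abelian fundamental group.

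\begin{theorem}\label{main2}
Let $X$ be as in Theorem \ref{main} and let $4\leq2k<n$. The approximating metrics $g'$ may be chosen so that $\mathfrak M^{(2k)}_{[g']}$ is infinite dimensional and so that, for every $d$, $g'$ lies in the $C^\infty$ closure of a smooth $d$-parameter family of pairwise non-isometric $2k$-Einstein metrics of the same volume.
\end{theorem}

In particular, on an odd dimensional spherical space form the rigid structure of \cite{LS} coexists with infinite dimensional families of other $2k$-Einstein structures, and these accumulate on it in the $C^0$ topology.

Both theorems will follow from a more precise result, in which the topological hypotheses become necessary as well as sufficient.

\begin{definition}
A metric is \emph{elementary} if each point has a neighborhood with coordinates $(x_1,\dots,x_{n-1},t)$ in which the metric reads
\begin{equation}\label{elem}
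dx_1^2+\dots+dx_{n-1}^2+N^2dt^2,
\end{equation}
where $N$ is a positive smooth function of all $n$ coordinates.
\end{definition}

\begin{theorem}\label{main3}
For $n\geq4$ the following are equivalent:
\begin{enumerate}
\item $\chi(X)=0$ and the rational Pontryagin classes of $X$ vanish;
\item $X$ has a metric with $\Omega_{ij}\wedge\Omega_{lm}=0$ for all indices;
\item the elementary metrics are $C^0$ dense in the space of all metrics on $X$.
\end{enumerate}
If $p_1(X)=0$ in $H^4(X;\Q)$, they are also equivalent to:
\begin{enumerate}
\item[(4)] $X$ has a metric with $R_g^2=0$.
\end{enumerate}
\end{theorem}

So the conclusion of Theorem \ref{main} forces all of its hypotheses, except possibly the vanishing of $p_1$. Among manifolds with $b_4=0$ we obtain a complete description of those on which $R_g^2=0$ can be solved.

\begin{remark}
Density theorems in the $C^0$ topology are known for curvature inequalities and for the scalar curvature; see Lohkamp \cite{Lo} and, more recently, Wan \cite{W}. By contrast, (\ref{eins}) is a system with as many equations as unknowns, and $R_g^2=0$ is overdetermined for $n>5$.
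\end{remark}

The metrics we construct are flat away from finitely many disjoint thin collars of hypersurfaces. Across each collar the flat structure is changed, one direction at a time, through metrics of the form (\ref{elem}). Several ideas are borrowed. Changing a metric by rank one tensors goes back to Nash \cite{Na}. Lemma \ref{plates} is a variant of the convex integration of Gromov \cite{G} and the holonomic approximation of Eliashberg and Mishachev \cite{EM}. Approximation by compositions of shears is familiar from Anders\'en and Lempert \cite{AL}. For the comparison of arbitrary bundles with flat ones, in particular by means of the plus construction, see \cite{Mi}, \cite{F} and \cite{Nar}. The main new point is Lemma \ref{wall}.

\section{Some preliminary facts}

From now on $g$ is the metric to be approximated, and norms are pointwise operator norms with respect to $g$ and to the Euclidean metric $g_0$ of $\R^n$. A \emph{coframe} is an $\R^n$-valued $1$-form which is a $g$-isometry on each tangent space.

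We begin with the curvature of (\ref{elem}). Put $N_i=\partial N/\partial x_i$. Relative to $dx_1,\dots,dx_{n-1},Ndt$, the connection forms are $\omega_{ni}=N_i\,dt$ and $\omega_{ij}=0$ for $i,j<n$. Hence
\begin{equation}\label{curv}
\Omega_{ni}=dN_i\wedge dt,\qquad \Omega_{ij}=0\qquad (i,j<n).
\end{equation}
All these forms are divisible by $dt$, which proves the following.

\begin{lemma}\label{lapse}
An elementary metric satisfies $\Omega_{ij}\wedge\Omega_{lm}=0$ for all indices. In particular, $R^k=0$ for every $k\geq2$.
\end{lemma}

Next comes a criterion for a closed set to fill up a convex domain.

\begin{lemma}\label{ekeland}
Let $\mathcal V$ be a convex open subset of a Banach space and let $\F\subset\mathcal V$ be non-empty and relatively closed. Call $\xi$ tangent to $\F$ at $x$ if ${\rm dist}(x+t\xi,\F)=o(t)$ as $t\downarrow0$. If the tangent vectors are dense at every $x\in\F$, then $\F=\mathcal V$.
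\end{lemma}

\begin{proof}
The set of tangent vectors at a point is closed, so all vectors are tangent. It suffices to show that $\F$ is open. Let $x_0\in\F$, let the closed ball $B$ of radius $3\rho$ about $x_0$ lie in $\mathcal V$, and let $\|y-x_0\|<\rho$. Ekeland's variational principle \cite{E}, applied to $\|\cdot-y\|$ on the complete space $\F\cap B$, gives $x_1\in\F\cap B$ with $\|x_1-y\|<\rho$ and
\[
\|x-y\|\geq\|x_1-y\|-\tfrac12\|x-x_1\|,\qquad x\in\F\cap B.
\]
For small $t>0$ we may take $x=x_1+t(y-x_1)+o(t)$ here. This forces $y=x_1\in\F$.
\end{proof}

Let $M\subset X$ be open and let $D$ be a flat connection on $TM$ which preserves $g$; torsion is allowed. For a vector field $\phi$ we view $D\phi$ as an endomorphism of $TM$, and we write $I$ for the identity. If $e$ is a local $D$-parallel coframe, the map $\psi=e(\phi)$ satisfies $d\psi=e\circ D\phi$. Thus
\[
g_\phi=g(D\phi\,\cdot\,,D\phi\,\cdot\,)=\psi^*g_0
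\]
is a flat metric wherever $|D\phi-I|<1$.

\begin{definition}
Let $U\subset M$ be an open set with a coordinate system and a $D$-parallel coframe. A \emph{monomial} is a field of endomorphisms $b\,E\otimes d\tau$, where $b\in C_c^\infty(U)$, $E$ is a $D$-parallel vector field on $U$ and $\tau$ is one of the coordinates.
\end{definition}

By a partition of unity, every compactly supported field of endomorphisms is a finite sum of monomials.

\begin{lemma}\label{plates}
Let $\beta$ be a sum of $j$ monomials, let $W\subset M$ be a compact hypersurface and let $\eta>0$. There are a compactly supported vector field $u$, a sum $\tilde\beta$ of $j$ monomials, and a compactly supported diffeomorphism $H$ of $M$ moving points by less than $\eta$, such that
\[
|u|<\eta,\qquad |\beta-Du-\tilde\beta|<\eta,
\]
and each monomial of $\tilde\beta$ vanishes near $H(W)$.
\end{lemma}

\begin{proof}
Let first $\beta=b\,E\otimes d\tau$. Write $b$ as a finite sum $\sum_ab_a$, with $b_a$ supported in a closed coordinate box $Q_a$ which lies inside an open box in $U$ of diameter less than $\eta$. Choose pairwise disjoint closed arcs $J_a\subset\R/\Z$ and smooth functions $\sigma_a$ on $\R/\Z$ with $\sigma_a'=1$ outside $J_a$. For large $\Lambda$ set
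\[
u=\Lambda^{-1}\sum_ab_a\,\sigma_a(\Lambda\tau)\,E,\qquad
\tilde\beta=\sum_ab_a\big(1-\sigma_a'(\Lambda\tau)\big)\,E\otimes d\tau.
\]
Both $u$ and $\beta-Du-\tilde\beta$ are $O(\Lambda^{-1})$. The support of $\tilde\beta$ is contained in the union of the sets $Q_a\cap\{\Lambda\tau\in J_a\bmod\Z\}$, which is a finite union of pairwise disjoint closed boxes. Enlarge these to disjoint open boxes of diameter less than $\eta$. In each open box pick a ball missing $W$ and a compactly supported diffeomorphism which stretches this ball over the closed box. Together these diffeomorphisms define $H$.

For general $j$ we treat the monomials in turn, replacing $W$ by its image each time. At each stage the displacement is taken so small that the hypersurface stays away from the supports of the monomials already modified.
\end{proof}

The last fact we need is topological. Let $r(\alpha)$ denote the rotation of $\R^n$ by the angle $\alpha$ in the plane of the first two coordinates, and let $\theta$ be the angular coordinate on the unit disk $\Delta\subset\R^2$.

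\begin{proposition}\label{top}
Assume that $\chi(X)=0$ and that the rational Pontryagin classes of $X$ vanish. Then there are a closed submanifold $Z$ of codimension two, possibly empty, a tubular neighborhood $Z\times\Delta$ with a coframe $e$, and a flat connection $D$ on $T(X\setminus Z)$ preserving $g$, such that the locally defined coframes $r(-\theta/2)e$ are $D$-parallel on $Z\times(\Delta\setminus0)$.
\end{proposition}

Its proof uses four known results. For a Lie group $G$ we write $G^\delta$ for the same group made discrete.
\begin{enumerate}
\item[(a)] If $G$ is compact and $p$ is prime, there is a finite category of orbits $G/P$ and $G$-maps, where the identity component of each $P$ is a torus, such that ${\rm hocolim}\,(EG\times_GG/P)\to BG$ is an isomorphism in mod $p$ homology \cite[Theorem 1.4 and Proposition 1.6]{JMO}.
\item[(b)] If the identity component of a Lie group $P$ is solvable, then $BP^\delta\to BP$ is an isomorphism in mod $p$ homology \cite{Mi}.
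\item[(c)] Isomorphisms in mod $p$ homology induce equivalences of $p$-completions \cite[I.5.5]{BK}. For a simply connected space $Y$, let $\hat Y$ be the product of its $p$-completions and let $Y_{\rm tor}$ be the homotopy fiber of the rationalization $Y\to Y_\Q$. Then $Y_{\rm tor}\to(\hat Y)_{\rm tor}$ is an equivalence; this is the arithmetic square \cite{DDK}.
\item[(d)] A map from a connected complex $B$ which kills a perfect normal subgroup of $\pi_1B$ factors through the corresponding plus construction, uniquely up to homotopy \cite{HH}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{top}]
Let $m$ be the odd one of the numbers $n-1,n$. Since $\chi(X)=0$, we can write $TX=V'\oplus\R^{n-m}$. With $L=\det V'$ and $V=V'\otimes L$ we get
\begin{equation}\label{split}
TX=(V\otimes L)\oplus\R^{n-m},
\end{equation}
where $V$ is orientable of rank $m$. Passing to the double cover which trivializes $L$, we see that the rational Pontryagin classes of $V$ vanish.

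Put $G={\rm SO}(m)$. The conjugates of the half-turn $r(\pi)$ generate $G$. Indeed, if $s_a$ is the reflection along $a$, then $s_as_b=(s_as_c)(s_cs_b)$ with $c$ orthogonal to $a$ and $b$, and $m\geq3$. Also, two half-turns in ${\rm SO}(3)$ with orthogonal axes multiply to a third one, so $G$ is perfect. Hence the plus construction $B^+$ of $BG^\delta$ is simply connected, and by (d) there is a canonical map $\iota:B^+\to BG$.

We claim that the classifying map of $V$ lifts through $\iota$. Regard the orbits in (a) as $G^\delta$-sets, and let $A_p$ be the homotopy colimit of the spaces $EG^\delta\times_{G^\delta}G/P\simeq BP^\delta$. By (a) and (b), the composite $A_p\to BG^\delta\to B^+\to BG$ is an isomorphism in mod $p$ homology. By (c), the $p$-completion of $\iota$ has a homotopy section for every $p$. Therefore $\hat\iota$ has one, and so does $B^+_{\rm tor}\to BG_{\rm tor}$. As $m$ is odd, $BG_\Q$ is the product of the spaces $K(\Q,4i)$ corresponding to the Pontryagin classes. So the classifying map of $V$ lifts to $BG_{\rm tor}$, hence to $B^+_{\rm tor}$, hence to $B^+$.

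Now let $B=BG^\delta\times B\Z_2$, with the flat bundle $\zeta$ of rank $n$ given by the representation $(A,\pm1)\mapsto(\pm A)\oplus I_{n-m}$. Form $K$ by attaching to $B$ a $2$-cell along the loop $(r(\pi),1)$. Over this loop $\zeta$ has holonomy $r(\pi)$, so it has an orthonormal trivialization $e$ for which $r(-\theta/2)e$ is parallel. We use $e$ to extend $\zeta$ over the cell. Retracting radially from the center $o$ of the cell, we see that $\zeta$ is flat on $K\setminus\{o\}$, and that $r(-\theta/2)e$ is parallel on the punctured cell.

The inclusion $B\to K$ kills $G$, so by (d) it extends to $B^+\times B\Z_2\to K$. Compose this with the map $X\to B^+\times B\Z_2$ given by the lift above and by $L$, obtaining $f:X\to K$. By (\ref{split}) and the uniqueness in (d), $f^*\zeta\cong TX$. Make $f$ transverse to $o$ and put $Z=f^{-1}(o)$. Then $Z$ has a neighborhood $Z\times\Delta$ on which $f$ is the projection to a small disk about $o$. The flat structure and the trivialization $e$ make $f^*\zeta$ a smooth Euclidean bundle, and any smooth isometry with $(TX,g)$ carries them to the required $D$ and $e$.
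\end{proof}

\section{The proof of Theorem \ref{main3} for flat tangent bundles}

In this section $0<\e\leq1/100$. We first show that two flat metrics defined near a hypersurface can be joined across it by an elementary metric. The developing maps are only immersions, and the difficulty is to move their overlapping sheets independently of each other.

\begin{lemma}\label{wall}
Let $W\subset X$ be a compact connected two-sided hypersurface and $e$ a coframe near $W$. Let $\psi_\pm$ be smooth maps from a neighborhood of $W$ to $\R^n$ with $|d\psi_\pm-e|<\e$. Then, for all small $\ell>0$, the collar $W_\ell=W\times[-\ell,\ell]$ has an elementary metric $g'$ with $|g'-g|\leq60\e$ which equals $\psi_\pm^*g_0$ near $W\times\{\pm\ell\}$.
\end{lemma}

\begin{proof}
Let $s$ be the signed distance to $W$. Near $w\in W$ we use coordinates $y=(\bar y,s)$, where $\bar y$ are normal coordinates of $W$ at $w$. Fix $\rho>0$ so small that, for every $w$, the coefficient matrix of $e$ in these coordinates stays within $\e$ of its value at $w$ on $\{|\bar y|\leq\rho,\,|s|\leq\rho\}$. Take $\ell\leq\e\rho$. In the Banach space $C^1(W_\ell,\R^n)$ consider the convex open sets
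\[
\U_c=\{\psi:\ \max|d\psi-e|<c\}.
\]
Each $\psi\in\U_{25\e}$ is an immersion with $|\psi^*g_0-g|\leq60\e$.

\smallskip
\emph{Step 1: moves.} A \emph{move} replaces $\psi\in\U_{25\e}$ by $\tilde\psi\in\U_{25\e}$ in one of two ways. Either $\tilde\psi$ is $\psi$ followed by a Euclidean motion, or
\begin{equation}\label{move}
\tilde\psi=\psi+f(\langle v,\psi\rangle)v\ \text{ on }O,\qquad \tilde\psi=\psi\ \text{ off }O.
\end{equation}
Here $v$ is a unit vector, $f\in C^\infty(\R)$, $O$ is open in $W_\ell$, and $\langle v,\psi\rangle\notin{\rm supp}\,f$ on the frontier of $O$ in $W_\ell$. The choice $O=W_\ell$ is allowed.

Moves preserve smoothness. For smooth $\psi$, in either case,
\[
\tilde\psi^*g_0=\psi^*g_0+a\,\big(d\langle v,\psi\rangle\big)^2
\]
for some smooth function $a$ and unit vector $v$. Using $\psi$ as a local chart, we conclude that
\begin{equation}\label{interp}
(1-\kappa)\,\psi^*g_0+\kappa\,\tilde\psi^*g_0
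\end{equation}
is elementary for any smooth function $\kappa$ with values in $[0,1]$. It is also within $60\e$ of $g$.

Let $\F$ be the closure in $\U_{25\e}$ of the set of maps obtained from $\psi_-$ by finitely many moves. The formula for a move is defined and continuous on an open set of maps, so moves take $\F$ into $\F$. We will prove that
\begin{equation}\label{goal}
\U_\e\subset\F.
\end{equation}

This implies the lemma. Indeed, fix a function $\kappa_+(s)$ equal to $0$ near $s=0$ and to $1$ near $s=\ell$. By (\ref{goal}) there is a chain of moves $\psi_-=\psi_0,\psi_1,\dots,\psi_J$ with $\psi_J$ so close to $\psi_+$ that $(1-\kappa_+)\psi_J+\kappa_+\psi_+$ lies in $\U_{25\e}$. On $\{s\geq0\}$ let $g'$ be the flat metric induced by this map. Cut $[-\ell,0]$ into $J$ intervals. Over the $i$-th interval let $g'$ be (\ref{interp}) for the pair $\psi_{i-1},\psi_i$, with $\kappa(s)$ equal to $0$ near the left end and to $1$ near the right end.

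\smallskip
\emph{Step 2: moving all sheets together.} We claim that
\begin{equation}\label{amb}
\psi\in\F\cap\U_{12\e},\quad \Phi\in C^1(\R^n,\R^n),\quad \sup|d\Phi-I|<11\e\quad\Longrightarrow\quad\Phi\circ\psi\in\F.
\end{equation}
Take a closed ball $Q\supset\psi(W_\ell)$ and let $\mathcal V=\{\Phi\in C^1(Q,\R^n):\max|d\Phi-I|<11\e\}$. Each $\Phi\in\mathcal V$ is an embedding, and $\Phi\circ\psi\in\U_{25\e}$. The set $\F'=\{\Phi\in\mathcal V:\Phi\circ\psi\in\F\}$ is relatively closed and contains the identity. We check the hypothesis of Lemma \ref{ekeland} at $\Phi\in\F'$.

By polar decomposition, a linear map close to $I$ is the product of a small rotation and of $n$ maps $x\mapsto x+a\langle v,x\rangle v$ with $a$ small. So it acts on maps near $\Phi\circ\psi$ by a sequence of moves. Let $v$ be a unit vector and let $v'$ be close to $v$, with $\langle v,v'\rangle=1$. If $Ax=x+\langle v,x\rangle(v-v')$, then
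\[
x+tf(\langle v,x\rangle)v'=A^{-1}\big(Ax+tf(\langle v,Ax\rangle)v\big).
\]
For small $t$ this map therefore also acts by a sequence of moves. Composing such maps, we find that $Y\circ\Phi$ is tangent to $\F'$ at $\Phi$ whenever $Y$ is a finite sum of fields $f(\langle v,x\rangle)v'$. For each $v$ the allowed vectors $v'$ span $\R^n$, and powers of linear forms span all polynomials. Hence every polynomial field $Y$ occurs. Since $\Phi$ is an embedding, the corresponding maps $Y\circ\Phi$ are dense in $C^1(Q,\R^n)$. Lemma \ref{ekeland} gives $\F'=\mathcal V$, which proves (\ref{amb}).

\smallskip
\emph{Step 3: moving one sheet.} Fix $\psi\in\F\cap\U_\e$. Consider the families $T_t$ of maps of a neighborhood of $\psi$ into $C^1(W_\ell,\R^n)$, jointly smooth in $t$ and in the argument, with $T_0={\rm id}$, which take points of $\F$ to points of $\F$ for small $|t|$. Such families can be composed and reparametrized, so their velocities $\frac{d}{dt}T_t(\psi)|_{t=0}$ form a linear space $\mathcal T$. Its elements are tangent to $\F\cap\U_\e$. By Lemma \ref{ekeland}, (\ref{goal}) will follow once we know that $\mathcal T$ is dense.

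Recall that composition on the left with a smooth map is a smooth operation on $C^1(W_\ell,\R^n)$. Thus, if $Y$ is a smooth vector field on $\R^n$ with bounded derivative, (\ref{amb}) shows that $T^Y_t(\varphi)=\varphi+tY\circ\varphi$ is one of our families. In particular $Y\circ\psi\in\mathcal T$.

Fix $w\in W$ and let $O=\{|\bar y|<\rho\}\subset W_\ell$. Choose Cartesian coordinates $x=(\bar x,x_n)$ in the target so that $\psi(w)=0$ and $e=dy$ at $w$. On the convex set $\overline O$ we have $|\partial\psi/\partial y-I|\leq3\e$. So $\psi$ embeds $\overline O$, and $|\psi(y)-y|\leq3\e|y|$. Define
\[
q(x)=x_n-10\e\Big(\sqrt{|\bar x|^2+\ell^2}-\ell\Big),\qquad \Phi(x)=(\bar x,q(x)).
\]
Both $d\Phi$ and $d\Phi^{-1}$ are within $10\e$ of $I$. Where $|\bar y|=\rho$, the point $x=\psi(y)$ has $x_n\leq4.1\e\rho$ and $|\bar x|\geq0.96\rho$. Where $\bar y=0$, it has $|x|\leq1.03\ell$. It follows that
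\begin{equation}\label{cap}
q\circ\psi<-5\e\rho\ \text{ on the frontier of }O,\qquad q\circ\psi\geq-2\e\rho\ \text{ on }\{w\}\times[-\ell,\ell].
\end{equation}

Let $f\in C^\infty(\R)$ vanish on $(-\infty,-4\e\rho]$ and equal $1$ on $[-3\e\rho,\infty)$, and let $\Theta_\sigma$ be the flow of $f(q)\partial_n$. For $\varphi$ near $\psi$ put
\[
S_\sigma(\varphi)=\Theta_\sigma\circ\varphi\ \text{ on }O,\qquad S_\sigma(\varphi)=\varphi\ \text{ off }O.
\]
By (\ref{cap}), this depends smoothly on $\varphi$. The flow $\Phi\Theta_\sigma\Phi^{-1}$ is that of $f(x_n)\partial_n$. Hence $S_\sigma$ consists of applying $\Phi$, then a move (\ref{move}) with $v=\partial_n$, then $\Phi^{-1}$. For small $|\sigma|$ the two intermediate maps lie in $\U_{12\e}$. By (\ref{amb}), $S_\sigma$ takes points of $\F$ near $\psi$ to points of $\F$.

Now let $\Xi$ be a smooth vector field with compact support in $\{q>-3\e\rho\}$, and put
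\[
Y(x)=\int_{-\infty}^{x_n}\Xi(\bar x,z)\,dz.
\]
The infimum of $q$ on the support of $Y$ exceeds $-3\e\rho$, so near this support $\Theta_\sigma$ is the translation by $\sigma\partial_n$ for small $|\sigma|$. Consequently the family $S_{-\sigma}\circ T^Y_t\circ S_\sigma$ has velocity $Y(\psi+\sigma\partial_n)$ on $O$ and $Y(\psi)$ off $O$. Subtract $Y\circ\psi$, divide by $\sigma$ and let $\sigma\to0$. We find that the closure of $\mathcal T$ contains the map equal to $\Xi\circ\psi$ on $O$ and to $0$ elsewhere.

Let $\xi\in C^1(W_\ell,\R^n)$ have compact support in $O\cap\{q\circ\psi>-3\e\rho\}$. Since $\psi$ embeds $\overline O$, we have $\xi=\Xi_0\circ\psi$ on $O$ for a $C^1$ field $\Xi_0$ with compact support in $\{q>-3\e\rho\}$. Smoothing $\Xi_0$, we see that $\xi$ is in the closure of $\mathcal T$. By (\ref{cap}), the open sets $O\cap\{q\circ\psi>-3\e\rho\}$ cover $W_\ell$ as $w$ varies. A partition of unity shows that $\mathcal T$ is dense, and the lemma is proved.
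\end{proof}

We can now treat open sets whose tangent bundle is flat.

\begin{proposition}\label{flat}
Let $M\subset X$ be open and non-empty, and let $D$ be a flat connection on $TM$ preserving $g$. Suppose that a vector field $\phi$ and a finite sum of monomials $\beta$ satisfy
\[
\sup_M|D\phi+\beta-I|<\e.
\]
Then $M$ has an elementary metric $g'$ with $|g'-g|\leq60\e$, which is flat on some non-empty open set and equals $g_\phi$ outside a compact subset of $M$.
\end{proposition}

\begin{proof}
We use induction on the number $j$ of monomials, for all $M$ at once. If $j=0$ take $g'=g_\phi$. Otherwise write $\beta=\beta'+b\,E\otimes d\tau$, where the last monomial lives in an open set $U$ with parallel coframe $e$.

Given $\mu>0$, cut the range of $b$ into intervals of length less than $\mu$ by finitely many nonzero regular values. Their preimage is a compact two-sided hypersurface $W\subset U$. Choosing a number in each interval, with the choice $0$ in the interval containing $0$, we get a locally constant function $c$ on $M\setminus W$ with $|b-c|<\mu$ which vanishes outside the support of $b$.

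Apply Lemma \ref{plates} to $\beta'$ and $W$, and replace
\[
\phi,\ \beta',\ W,\ c\qquad\text{by}\qquad\phi+u,\ \tilde\beta',\ H(W),\ c\circ H^{-1}.
\]
This changes $\phi$ only on a compact set, and it changes $D\phi+\beta'$ by less than $\eta$. If $\eta$ is small, then $|b-c|<2\mu$, and both $W$ and $\{c\neq0\}$ stay in a fixed compact neighborhood of ${\rm supp}\,b$ in $U$. Hence, for $\mu$ and then $\eta$ small, the vector field $\phi'=\phi+c\tau E$ on $M'=M\setminus W$ satisfies
\begin{equation}\label{ind}
\sup_{M'}|D\phi'+\beta'-I|<\e.
\end{equation}
The monomials of $\beta'$ now vanish near $W$, so they are $j-1$ monomials on $M'$. By induction, $M'$ has a metric $g'$ as in the statement, equal to $g_{\phi'}$ outside a compact subset of $M'$.

It remains to cross $W$. On the two sides of a component of $W$ the function $c$ has constant values $c_\pm$, and close to this component $g'=\psi_\pm^*g_0$ on the respective sides, where
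\[
\psi_\pm=e(\phi+c_\pm\tau E).
\]
Both maps are smooth on a full neighborhood of the component. By (\ref{ind}) and continuity, $|d\psi_\pm-e|<\e$ on a smaller one. Lemma \ref{wall} allows us to redefine $g'$ on an arbitrarily thin collar so that it becomes smooth and elementary across the component. Doing this for each component completes the induction.
\end{proof}

If the whole of $TX$ has a flat connection preserving $g$, we may take $M=X$, $\phi=0$ and $\beta=I$. Thus in this case $g$ is a $C^0$ limit of elementary metrics.

\section{The proof of Theorems \ref{main}, \ref{main2} and \ref{main3}}

We start with the implication $(1)\Rightarrow(3)$ in Theorem \ref{main3}. Fix $\e$ as before and let $Z$, $e$ and $D$ be given by Proposition \ref{top}. The case $Z=\emptyset$ has just been settled. Otherwise we must pass from the holonomy of $D$ to trivial holonomy near $Z$, and we do so along one more hypersurface.

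Over the punctured disk, $e_*=r(-\theta)e$ is a single valued coframe. Let $D_*$ be the flat connection which makes it parallel, and let $E_2$ be the second vector of the dual frame. Let $W_0$ be the product of $Z$ with the circle of radius $1/2$. On a small neighborhood of $W_0$, apply Lemma \ref{plates} to $D_*$, to $W_0$ and to a compactly supported $\beta$ which equals $I-E_2\otimes d\theta$ near $W_0$. For small $\eta$ we obtain a hypersurface $W=H(W_0)$ and a vector field $u$ with $|u|<\eta$ and $|I-E_2\otimes d\theta-D_*u|<\eta$ near $W$. Set
\[
(x_1,t,x_3,\dots,x_n)=e_*(u)+(0,\theta,0,\dots,0),
\]
so that $t$ is defined modulo $2\pi$. Near $W$ we have
\begin{equation}\label{tube}
|x_1|<\eta,\qquad|t-\theta|<\eta,\qquad|(dx_1,dt,dx_3,\dots,dx_n)-e_*|<\eta.
\end{equation}
In particular these functions are local coordinates there. For any smooth function $a$ with values in $[1/2,1]$, the metric
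\[
g^{(a)}=dx_1^2+(1+ax_1)^2dt^2+dx_3^2+\dots+dx_n^2
\]
is therefore elementary, and $|g^{(a)}-g|=O(\eta)$.

When $a$ is constant, $g^{(a)}=\Psi_a^*g_0$ for the locally defined map
\[
\Psi_a=\big((a^{-1}+x_1)\cos at,\ (a^{-1}+x_1)\sin at,\ x_3,\dots,x_n\big).
\]
Indeed, $d\Psi_a=r(at)\big(dx_1,(1+ax_1)dt,dx_3,\dots,dx_n\big)$. By (\ref{tube}) this differs from $r(a\theta)e_*$ by $O(\eta)$, whence
\begin{equation}\label{two}
d\Psi_1=e+O(\eta),\qquad d\Psi_{1/2}=r(-\theta/2)e+O(\eta).
\end{equation}
The map $\Psi_1$ is single valued. When $\theta$ increases by $2\pi$, both $\Psi_{1/2}$ and $r(-\theta/2)e$ are multiplied by $r(\pi)=r(-\pi)$. So the equations
\[
e(\phi_1)=\Psi_1,\qquad\big(r(-\theta/2)e\big)(\phi_0)=\Psi_{1/2}
\]
define single valued vector fields $\phi_1$ and $\phi_0$ near $W$.

The hypersurface $W$ divides $X$ into an open set $M_1$, with $Z\subset M_1\subset Z\times\Delta$, and an open set $M_0\subset X\setminus Z$. Let $D_1$ be the flat connection which makes $e$ parallel, and let $D_0=D$. By (\ref{two}), if $\eta$ is small then $|D_i\phi_i-I|<\e/2$ near $W$, for $i=0,1$. Extend $\phi_i$ to $M_i$ without changing it near $W$. Let $\kappa$ be a cutoff function equal to $1$ near $W$ and supported where these estimates hold. Then $\beta_i=(1-\kappa)(I-D_i\phi_i)$ has compact support in $M_i$, and
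\[
|D_i\phi_i+\beta_i-I|=\kappa\,|D_i\phi_i-I|<\e/2.
\]

Proposition \ref{flat} now provides elementary metrics on $M_1$ and $M_0$, within $60\e$ of $g$, which near $W$ equal $g^{(1)}$ and $g^{(1/2)}$ respectively. On a thin collar of $W$ we join them by $g^{(a)}$, where $a$ passes from $1$ to $1/2$. For small $\eta$ the result is an elementary metric $g'$ on $X$ with $|g'-g|\leq60\e$. This proves $(1)\Rightarrow(3)$. Note that $g'$ is flat on some non-empty open set.

Lemma \ref{lapse} gives $(3)\Rightarrow(2)$, and (\ref{pf}) gives $(2)\Rightarrow(4)$. Since $n\geq4$, the Euler form and the Pontryagin forms are polynomials of degree at least two in the $\Omega_{ij}$, so $(2)\Rightarrow(1)$. Finally we recall the obstruction of Chern \cite{C} and Thorpe \cite{T}. If $R_g^2=0$ then (\ref{pf}) shows that ${\rm Pf}(\Omega_I)=0$ for all even $|I|\geq4$. Hence the Euler form vanishes, and so does the $j$-th Pontryagin form for $j\geq2$, being a multiple of $\sum_{|I|=2j}{\rm Pf}(\Omega_I)^2$. Thus (4) implies (1) when $p_1(X)=0$. This proves Theorem \ref{main3}, and Theorem \ref{main} follows from it and Lemma \ref{lapse}.

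We turn to Theorem \ref{main2}. Take Euclidean coordinates $(x,t)$ on a ball where $g'$ is flat, and fix $d$. Let $b_1,\dots,b_d$ be translates, with disjoint supports in this ball, of a nonzero function $b\in C_c^\infty(\R^n)$ with zero integral. For small $s_1>\dots>s_d>0$, let $g_s$ be obtained from $g'$ by using (\ref{elem}) in the ball, with $N=1+\sum_is_ib_i$. These metrics are elementary, hence $2k$-Einstein. They have the volume of $g'$ and tend to $g'$ as $s\to0$.

By (\ref{curv}), on the support of $b_i$ the norm of the curvature of $g_s$ is a constant multiple of
\[
\frac{s_i\,|{\rm Hess}_x\,b_i|}{1+s_ib_i}.
\]
Its maximum $\nu(s_i)$ is a strictly increasing function of $s_i$. For $z>0$, the volume of $\{|R_{g_s}|>z\}$ equals that of $\{|R_{g'}|>z\}$ plus $\sum_iv(s_i,z)$, where the function $v$ does not depend on $i$ and $v(s_i,z)>0$ exactly when $z<\nu(s_i)$. So the isometry class of $g_s$ determines $s_1$, then $s_2$, and so on. Thus the $g_s$ are pairwise non-isometric.

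Lastly, if $h$ is a symmetric tensor supported in the flat ball then $R^k_{g'+\sigma h}=O(\sigma^k)$, so that $\dot{\mathcal R}^{(2k)}_{g'}h=0$ for $k\geq2$. Fix a nonzero algebraic Weyl tensor $C$. For any smooth $f$ supported in the ball,
\[
h_{ij}=\sum_{l,m}C_{iljm}\,\partial_l\partial_mf
\]
is symmetric, trace free and divergence free. The Fourier transform shows that $f\mapsto h$ is injective. Hence $\mathfrak M^{(2k)}_{[g']}$ is infinite dimensional, and Theorem \ref{main2} is proved.

\section{Further comments and questions}

All the metrics constructed here have $\lambda=0$, and we obtain no obstruction to (\ref{eins}) itself. In particular, we do not know whether every closed manifold of dimension $n>2k\geq4$ is $2k$-Einstein. Elementary metrics cannot settle this, by Theorem \ref{main3}. The first remaining case is $n=5$ with $p_1(X)\neq0$ rationally, where the characteristic classes do not obstruct $R_g^2=0$. It would also be interesting to know whether any flexibility survives when $\lambda\neq0$.

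A second question concerns the topology in which the approximation takes place. A metric with $R_g^2\neq0$ is not a $C^2$ limit of solutions of $R^2=0$, and this is why Theorem \ref{main} is compatible with the rigidity theorems of \cite{LS} and \cite{CLS}. One may ask for which exponents $\alpha$, if any, the round metric on an odd dimensional sphere is a $C^{1,\alpha}$ limit of $2k$-Einstein metrics of non-constant curvature. In any case, Theorem \ref{main2} bears on the ellipticity criteria asked for in \cite{LS}: on the manifolds considered here, no non-empty $C^0$ open condition on the metric can guarantee that $\mathfrak M^{(2k)}_{[g]}$ is finite dimensional.

\end{document}
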